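\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}

\begin{document}

\title{Speculative Bubbles with Nearly Common Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an asset market with short-sale constraints, in which traders have different priors and may have private information. We determine how far the price can exceed buy-and-hold valuations when priors are close but the number of trading rounds is unrestricted. For two traders whose priors are $\eta\le\frac12$ apart in total variation, the worst case is exactly $\frac{\eta}{2}\left(3+\ln\frac{1}{2\eta}\right)$ times the range of the asset's payoff. For $K$ traders, it is asymptotic to $\frac K4\eta\ln\frac1\eta$. Private information does not affect either formula. The bounds yield a zero-one law for markets with Bayesian learning: the largest bubble across assets vanishes when opinions merge, and approaches the entire payoff range when they do not.
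\end{abstract}

\section{Introduction}

A classic lesson of the theory of asset markets is that differences in information cannot sustain speculation. When risk-neutral traders share a prior, a finitely lived asset trades at the expected value of its payoff, no matter who knows what and how often the market opens (Milgrom and Stokey (1982), Tirole (1982)).

This conclusion depends on the common prior. Harrison and Kreps (1978) showed that when priors differ and short sales are banned, the price can exceed every trader's buy-and-hold valuation, because the buyer also acquires an option to resell. Morris (1996) showed that differences between reasonable priors can make this option quite valuable. When traders also have private information, they may all know that the price exceeds anything the asset can pay (Allen et al.\ (1993)). Since every trading round can add to the value of the resale option, it is not clear that a \emph{nearly} common prior restricts prices at all.

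In this paper, we ask how large a speculative bubble can be, given only the distance between traders' priors. To our knowledge, this question has remained open. The literature provides conditions for a bubble to exist, and computes its size in parametric models. It does not tell us whether the no-speculation theorem is robust uniformly over horizons and information structures, or how fast it deteriorates as priors move apart.

Our market has $K$ risk-neutral traders and an asset whose payoff lies in $[0,1]$. We place no restriction on the number of trading dates, on how information arrives, or on what traders infer from prices. We measure disagreement by the probability mass $\eta$ that the priors fail to have in common. With two traders, this is the total variation distance.

Our main result solves the two-trader problem exactly. The supremum of the bubble over all markets and equilibria is
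\[
\frac{\eta}{2}\Big(3+\ln\frac1{2\eta}\Big)\quad\text{if }\eta\le\tfrac12,
\qquad\qquad 1-(1-\eta)^2\quad\text{if }\eta\ge\tfrac12 .
\]
Thus, repeated resale can multiply disagreement by an arbitrarily large factor, but this factor is only logarithmic. For instance, if two priors differ by at most one percentage point on every event, the bubble is below $3.5$ percent of the payoff range. The best horizon-free estimate we can extract from earlier work is $2\sqrt\eta$, which follows from a lemma in communication complexity (see Section 3.3).

With $K$ traders, the worst case is of order $K\eta\ln(1/K\eta)$ when $K\eta$ is small, with absolute constants. For fixed $K$, it is asymptotic to $\frac K4\eta\ln\frac1\eta$, and when disagreement is large it equals $1-(1-\eta)^K$. All our upper bounds allow arbitrary private information, whereas the markets that match them involve only public information.

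The analysis rests on two observations. First, the equilibrium price solves a Bellman equation in which an action is the choice of whose forecast to use. We construct large bubbles by designing a market together with a rule that switches between forecasts. Second, whoever holds the asset regards a bet on the next price change as fair. We obtain upper bounds by compounding such bets, using the method of Burkholder (1984, 1991) for martingale inequalities.

Finally, we apply the bounds to traders who learn from public data. The largest bubble across all assets converges almost surely to zero or to one. It converges to zero on the event that opinions merge in the sense of Blackwell and Dubins (1962), and to one on its complement.

\section{The Model}

There is a finite set of states $\Omega$, and the dates are $t=0,\dots,T$. One unit of a divisible asset pays $X:\Omega\to[0,1]$ at date $T$. There is no discounting. Section 7 explains how this formulation covers dividends and infinitely lived assets.\bigskip

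\noindent\textit{Traders}

\noindent There are $K\ge2$ risk-neutral, price-taking traders. They have unlimited funds and cannot sell short. Trader $i$ has a full-support prior $P_i$, with expectation operator $E_i$. His information is a filtration $(\mathcal F^i_t)$, which includes whatever he learns from prices. His \emph{valuation} of the asset is $v_i=E_iX$.\bigskip

\noindent\textit{Equilibrium}

\noindent An equilibrium consists of prices $p_0,\dots,p_T$, with $p_T=X$, and holdings $x^i_t\ge0$, with $\sum_ix^i_t=1$ for every $t<T$. Both $p_t$ and $x^i_t$ are $\mathcal F^i_t$-measurable, and in every state
\begin{equation}\label{eq}
E_i[p_{t+1}\mid\mathcal F^i_t]\le p_t,\qquad\text{with equality if }x^i_t>0 .
\end{equation}
This is the condition for trader $i$'s position to be optimal. It implies the Bellman equation
\begin{equation}\label{bellman}
p_t=\max_i E_i[p_{t+1}\mid\mathcal F^i_t].
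\end{equation}
By backward induction, $p_t\in[0,1]$ and $p_t\ge E_i[X\mid\mathcal F^i_t]$. We take $p_0$ to be a constant, which amounts to conditioning the priors on the opening price. The \emph{bubble} is $p_0-\max_iv_i$.\bigskip

\noindent\textit{Disagreement}

\noindent The \emph{disagreement} among the priors is
\[
1-\sum_{\omega\in\Omega}\min_iP_i(\omega).
\]
When $K=2$, this is the total variation distance $d(P_1,P_2)$. In general, it lies between the largest pairwise distance and $K-1$ times that distance. Our object of interest is
\[
B_K(\eta)=\sup\big(p_0-\max_iv_i\big),
\]
where the supremum is over all $K$-trader markets with disagreement at most $\eta$, and over all their equilibria.

When disagreement is at most $\eta$, there is a measure $\mu$ of total mass $1-\eta$ such that $\mu\le P_i$ for every $i$. We fix such a measure, and write $\mu(f)=\sum_\omega\mu(\omega)f(\omega)$. All our upper bounds will be established for $p_0-\mu(X)$. Since $\mu(X)\le v_i$ for every $i$, they limit the distance between the price and the \emph{lowest} valuation.

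\subsection{Public Information}

When all traders have the same information, the market is an event tree. Each trader has transition probabilities at every node, and each leaf has a payoff. (Short branches can be padded with idle dates.) Equation (\ref{bellman}) determines prices, and giving the asset to a maximizer at each node completes an equilibrium.

Suppose we assign a trader to each node, and use his transition probabilities at that node. We refer to the resulting distribution over leaves as a \emph{pasting} of the priors. Backward induction gives the following version of a result by Harrison and Kreps (1978).

\begin{lemma}\label{pasting}
Under public information, $p_0$ is the maximum of the expected value of $X$ over all pastings.
\end{lemma}

Our examples will use trees in which some transition probabilities are zero, with prices still defined by (\ref{bellman}). This is only a convenience. Prices, valuations and disagreement are continuous in the transition probabilities, so a small perturbation restores full support. To keep disagreement below $\eta$, we perturb the example for some $\eta'<\eta$, and then let $\eta'\uparrow\eta$. This is legitimate because all our lower bounds are continuous in $\eta$.

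\subsection{Common-Prior Benchmark}

Define trader $i$'s cumulative gain by
\[
G^i_t=\sum_{s<t}x^i_s(p_{s+1}-p_s).
\]
By (\ref{eq}), this is a martingale with respect to $P_i$ and $(\mathcal F^i_t)$, hence $E_iG^i_T=0$. Market clearing gives $\sum_iG^i_T=X-p_0$. Therefore,
\begin{equation}\label{gains}
p_0-\mu(X)=\eta p_0-\sum_i\mu(G^i_T)=\eta p_0+\sum_i(P_i-\mu)(G^i_T).
\end{equation}
Each $P_i-\mu$ is a nonnegative measure of mass $\eta$. When $\eta=0$, we obtain $p_0=v_i$, which is Tirole's (1982) conclusion. When $\eta>0$, the inequality $G^i_T\le T$ bounds the bubble by $\eta(1+KT)$. This estimate becomes vacuous as trading grows more frequent, and our task is to remove its dependence on $T$.

\section{Analysis}

In this section we assume that there are two traders. The following is our main result.

\begin{proposition}\label{two}
The largest bubble in a two-trader market is
\[
B_2(\eta)=
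\begin{cases}
\dfrac{\eta}{2}\Big(3+\ln\dfrac1{2\eta}\Big)&\text{if }0<\eta\le\frac12,\\[2ex]
1-(1-\eta)^2&\text{if }\frac12\le\eta\le1.
\end{cases}
\]
Every equilibrium of a market with disagreement at most $\eta$ satisfies $p_0-\min_iv_i\le B_2(\eta)$. The supremum is approached by markets with public information and payoffs in $\{0,1\}$.
\end{proposition}

The two expressions agree at $\eta=\frac12$. The range $\eta\ge\frac12$ is a special case of Proposition \ref{large} below, whose proof is independent of this section. For $0<\eta<\frac12$, we establish the lower bound in Section 3.1 and the upper bound in Section 3.2.

\subsection{An Illustrative Example with Two Signals}

Two public signals arrive in sequence, each of which is good ($g$) or bad ($b$). Both traders regard the signals as independent. Trader 1 believes that the first is good with probability $\frac12$, and the second with probability $\frac12-\eta$. Trader 2 reverses these probabilities. Letting $m=\frac14-\frac\eta2$, the priors are
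\[
\begin{array}{c|cccc}
 & gg & gb & bg & bb\\ \hline
P_1 & m & m+\eta & m & m+\eta\\
P_2 & m & m & m+\eta & m+\eta
\end{array}
\]
such that disagreement is $\eta$.

Suppose first that $X$ is the fraction of good signals. Both traders value the asset at $\frac12-\frac\eta2$. However, trader 1 holds it while the first signal is pending, and trader 2 holds it while the second is pending. As a result, the market treats each signal as a fair coin, and $p_0=\frac12$. The bubble is $\frac\eta2$.

This market wastes an opportunity. After $gb$ or $bg$, one trader has excess probability $\eta$, which can generate further trade without creating further disagreement. The next lemma shows how.

\begin{lemma}\label{wait}
Let $m,\alpha>0$ and $s=2m+\alpha$. Consider a node that one trader, the dissenter, reaches with probability $m+\alpha$, and every other trader reaches with probability $m$. We can attach to this node a finite subtree, with payoffs in $\{0,1\}$, such that:

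\noindent$(i)$ The subtree contributes $m$ to $\sum_\omega\min_iP_i(\omega)$.

\noindent$(ii)$ It contributes the same amount to every valuation, and this amount is arbitrarily close to $\frac m2-\frac\alpha4\ln\frac s\alpha$.

\noindent$(iii)$ The price at the node is at least $\frac12+\frac{\alpha}{2s}$, up to an arbitrarily small error.
\end{lemma}

\begin{proof}
Fix a large $N$, and let $\Delta=m/N$, $m_j=j\Delta$ and $s_j=2m_j+\alpha$. The subtree has stages $j=N,N-1,\dots,1$, each of which lasts two dates. At the first date the asset may fail, in which case $X=0$. At the second it may succeed, in which case $X=1$. All traders assign the same \emph{unconditional} probabilities to failure and success in stage $j$, namely
\[
\Delta\,\frac{m_j+\alpha}{s_j}\qquad\text{and}\qquad\Delta\,\frac{m_j}{s_j}.
\]
These add up to $\Delta$. Thus, stage $j$ is reached with probability $m_j+\alpha$ according to the dissenter, and $m_j$ according to the others. If stage 1 ends without resolution, there is one more date. At that node the dissenter is sure that $X=0$, while the others' transition probabilities put all weight on $X=1$.

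Property $(i)$ is immediate. The contribution to each valuation is $\sum_j\Delta m_j/s_j$, which converges to
\[
\int_0^m\frac{y}{2y+\alpha}\,dy=\frac m2-\frac\alpha4\ln\frac s\alpha .
\]
This proves $(ii)$.

Let $\pi_j$ be the price at the start of stage $j$, and let $\pi_0=1$ be the price at the additional node. Denote $r_j=\Delta/s_j$. The dissenter's conditional probability of failure in stage $j$ is $r_j$. Any other trader's conditional probability of success is at least $r_j$. By (\ref{bellman}),
\[
\pi_j\ge(1-r_j)\big(r_j+(1-r_j)\pi_{j-1}\big).
\]
Let $e_j=2\pi_j-1\ge-1$. Then,
\[
e_j\ge(1-r_j)^2e_{j-1}-r_j^2\ge(1-2r_j)e_{j-1}-2r_j^2 .
\]
Since $1-2r_j=s_{j-1}/s_j$, we obtain $s_je_j\ge s_{j-1}e_{j-1}-2\Delta^2/\alpha$. Summing over $j$ gives $se_N\ge\alpha-2m^2/(N\alpha)$, which proves $(iii)$.
\end{proof}

The dissenter expects a longer wait, and so he regards both kinds of news as less imminent than the others do. He therefore buys before bad news can arrive, and sells before good news can arrive.

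Now return to the example. Let $X=1$ after $gg$ and $X=0$ after $bb$. Attach the subtree of Lemma \ref{wait} to $gb$ and to $bg$, with $\alpha=\eta$ and $s=\frac12$. Disagreement remains $\eta$. Using trader 1's belief for the first signal and trader 2's belief for the second, we obtain, up to arbitrarily small errors,
\[
p_0\ge\frac14+\frac12\Big(\frac12+\eta\Big)=\frac12+\frac\eta2,
\qquad
v_1=v_2=\frac12-\eta-\frac\eta2\ln\frac1{2\eta}.
\]
The difference is the lower bound in Proposition \ref{two}.

\subsection{The Upper Bound}

Imagine an outsider who keeps two accounts, one for each trader. At every date, he uses the account of a trader who holds the asset to bet on the next price change. Each account is then a martingale according to the corresponding trader's prior. We will show that the outsider can keep both balances nonnegative, while ensuring that their final sum is at least $\lambda-X$, where $\lambda$ is a constant. Integrating against $\mu$ will then give a lower bound on $\mu(X)$.

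Fix $\lambda>1$ and let $\theta=e^{2-2\lambda}$. Given balances $h=(h_1,h_2)$, define the \emph{shortfall} $z(h)=\lambda-h_1-h_2$, and let
\[
D=\{h\in\mathbb R^2_+:\ 0<z(h)\le1\}.
\]
The next lemma supplies a threshold price $\Psi(h)$ above which the outsider can meet his target. The function is written explicitly in the Appendix.

\begin{lemma}\label{psi}
There is a symmetric, continuously differentiable function $\Psi:D\to\mathbb R$ with the following properties:

\noindent$(i)$ $\Psi$ is concave in each coordinate.

\noindent$(ii)$ $\Psi\ge z$.

\noindent$(iii)$ $\Psi(h)=1$ if $z(h)=1$ or $h_1h_2=0$.

\noindent$(iv)$ $\Psi(h)\le z(h)+\theta/4$ if $h_1=h_2$.
\end{lemma}

We say that $h\in\mathbb R^2_+$ \emph{covers} a price $p\in[0,1]$ if either $z(h)\le0$, or $h\in D$ and $\Psi(h)<p$. In both cases, $h_1+h_2\ge\lambda-p$.

\begin{lemma}\label{hedge}
Suppose $h$ covers $p$, and let $i\in\{1,2\}$. There is a stake $\kappa=\kappa(h,p,i)\ge0$ such that for every $p'\in[0,1]$, adding $\kappa(p-p')$ to $h_i$ produces balances that cover $p'$.
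\end{lemma}

\begin{proof}
If $z(h)\le0$, take $\kappa=0$. Otherwise, let $i=1$ without loss of generality. The function $f(y)=\Psi(y,h_2)$ is concave on $[y_0,\lambda-h_2)$, where $y_0=\max\{0,\lambda-1-h_2\}$. By property $(iii)$, $f(y_0)=1$. Since $f(h_1)<p\le1$, we have $h_1>y_0$ and $f'(h_1)<0$.

Let $\kappa=-1/f'(h_1)$, and let $\bar f$ be the tangent line to $f$ at $h_1$. The new balance $y'=h_1+\kappa(p-p')$ satisfies
\[
\bar f(y')=f(h_1)-p+p'<p'\le1\le\bar f(y_0).
\]
Since $\bar f$ is decreasing, $y'>y_0$. If $y'\ge\lambda-h_2$, the shortfall is nonpositive. Otherwise, $(y',h_2)\in D$ and $f(y')\le\bar f(y')<p'$.
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition \ref{two}]
We show that for every $\lambda>1$,
\begin{equation}\label{dual}
p_0-\mu(X)\le\lambda\eta+\tfrac14e^{2-2\lambda}.
\end{equation}
This is trivial if $p_0\le\theta/4$. Otherwise, take any $z_0\in(0,p_0-\theta/4)$, and let both initial balances equal $(\lambda-z_0)/2$. By Lemma \ref{psi}$(iv)$, these balances cover $p_0$.

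Let $\iota_t=1$ if $x^1_t>0$, and $\iota_t=2$ otherwise. Because $x^1_t+x^2_t=1$, both traders know $\iota_t$. Given the balances $H_t=(H^1_t,H^2_t)$, obtain $H_{t+1}$ by adding
\[
\kappa(H_t,p_t,\iota_t)\,(p_t-p_{t+1})
\]
to account $\iota_t$. By Lemma \ref{hedge}, $H_t$ covers $p_t$ at every date and in every state. In particular, $H^1_T,H^2_T\ge0$ and $H^1_T+H^2_T\ge\lambda-X$.

The stake at date $t$ is a function of $(p_s,\iota_s)_{s\le t}$, and is therefore known to both traders. Account $i$ changes only when $x^i_t>0$, hence (\ref{eq}) implies $E_iH^i_T=H^i_0$. It follows that
\[
\lambda(1-\eta)-\mu(X)\le\mu(H^1_T)+\mu(H^2_T)\le E_1H^1_T+E_2H^2_T=\lambda-z_0 .
\]
Letting $z_0\uparrow p_0-\theta/4$ gives (\ref{dual}). For $0<\eta<\frac12$, set $\lambda=1+\frac12\ln\frac1{2\eta}$. The R.H.S of (\ref{dual}) becomes $\frac\eta2\big(3+\ln\frac1{2\eta}\big)$.
\end{proof}

\subsection{An Implication for Communication Protocols}

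A two-party protocol with private randomness is a finite tree, in which every internal node belongs to Alice or to Bob. The owner of a node draws its successor from a distribution that depends on the owner's input. Let $\Pi_{ab}$ be the distribution over leaves when Alice's input is $a$ and Bob's is $b$.

Bar-Yossef et al.\ (2004) proved a ``Pythagorean'' lemma for such protocols: the squared Hellinger distance between $\Pi_{ab}$ and $\Pi_{ab'}$ is at most twice that between $\Pi_{ab}$ and $\Pi_{a'b'}$. In terms of total variation, it yields $d(\Pi_{ab},\Pi_{ab'})\le2\sqrt{d(\Pi_{ab},\Pi_{a'b'})}$. Proposition \ref{two} gives the optimal form of this estimate.

\begin{corollary}
The supremum of $d(\Pi_{ab},\Pi_{ab'})$ over all protocols with $d(\Pi_{ab},\Pi_{a'b'})\le\eta$ is $B_2(\eta)$.
\end{corollary}

\begin{proof}
Give trader 1 the transition probabilities of $\Pi_{ab}$, and trader 2 those of $\Pi_{a'b'}$. Then $\Pi_{ab'}$ is the pasting that uses trader 1 at Alice's nodes and trader 2 at Bob's. If $X$ is the indicator of an event $A$, Lemma \ref{pasting} and Proposition \ref{two} imply
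\[
\Pi_{ab'}(A)-\Pi_{ab}(A)\le p_0-v_1\le B_2(\eta).
\]
Zero transition probabilities are covered by continuity. Conversely, any public market becomes a protocol once we give Alice the nodes at which the optimal pasting uses trader 1, and give Bob the rest. In this protocol, $d(\Pi_{ab},\Pi_{ab'})\ge p_0-v_1$.
\end{proof}

\section{Many Traders}

With three or more traders, market clearing no longer reveals who holds the asset. A stake placed with one trader therefore cannot depend on the balances of the other accounts. The arguments in this section use only each trader's own holdings. We begin with large disagreement, where the answer is again exact.

\begin{proposition}\label{large}
If $K(1-\eta)^{K-1}\le1$, then $B_K(\eta)=1-(1-\eta)^K$. The upper bound also applies to $p_0-\min_iv_i$.
\end{proposition}

\begin{proof}
Fix $b>1$, and define
\[
\rho_t=\frac{b-p_{t+1}}{b-p_t},\qquad Z^i=\prod_{t<T}\big(1-x^i_t+x^i_t\rho_t\big).
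\]
By (\ref{eq}), $E_iZ^i=1$. Since $1-x+x\rho\ge\rho^x$ for $x\in[0,1]$, market clearing gives $\prod_iZ^i\ge(b-X)/(b-p_0)$. By the inequality of arithmetic and geometric means,
\[
\mu\left(\Big(\frac{b-X}{b-p_0}\Big)^{1/K}\right)\le\frac1K\sum_i\mu(Z^i)\le1 .
\]
Multiply by $(b-p_0)^{1/K}$, let $b\downarrow1$, and use $(1-X)^{1/K}\ge1-X$. Denoting $v=\mu(X)\in[0,1-\eta]$, we obtain $1-p_0\ge(1-\eta-v)^K$. Hence,
\[
p_0-v\le1-v-(1-\eta-v)^K .
\]
Under our assumption, the R.H.S is weakly decreasing in $v$. This proves the upper bound.

For the lower bound, suppose that an announcement may be made at dates $k=1,\dots,K$. If none has been made before date $k$, trader $k$ assigns probability $\eta$ to an announcement at that date, and the others assign probability zero. After such an announcement, there is one more date, at which trader $k$ is sure that $X=0$ and the others are sure that $X=1$. If there is never an announcement, $X=0$. Disagreement is $\eta$, and all valuations are zero. The pasting that uses trader $k$ for the date-$k$ announcement, and another trader after it is made, shows that $p_0\ge1-(1-\eta)^K$.
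\end{proof}

The next result deals with small disagreement. Its proof appears in the Appendix.

\begin{proposition}\label{many}
$(i)$ Suppose $u=K\eta\in(0,1]$. Then,
\[
u\Big(\frac14\ln\frac1u+\frac16\Big)\ \le\ B_K(\eta)\ \le\ u\Big(2\ln\frac1u+7\Big).
\]
$(ii)$ For every $K\ge2$,
\[
\lim_{\eta\downarrow0}\frac{B_K(\eta)}{\eta\ln(1/\eta)}=\frac K4 .
\]
In both parts, the upper bound also applies to $p_0-\min_iv_i$, and the lower bound is obtained with public information.
\end{proposition}

Equation (\ref{gains}) conveys the intuition. The bubble is essentially the sum of the gains that traders expect on the parts of their priors that are not shared. Because prices are bounded, the probability of a gain above $L$ decays exponentially in $L$. An event of probability $\eta$ can therefore carry a gain of order $\ln(1/\eta)$, but no more. Each trader can serve as a dissenter, which accounts for the factor $K$.

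Part $(i)$ also identifies the condition for robustness in large markets. Along a sequence of pairs $(K,\eta)$, the worst-case bubble vanishes if and only if $K\eta\to0$.

So far, we have considered only the opening price. The bounds also restrict overpricing at later dates, relative to traders' private information.

\begin{corollary}
Let $\bar B$ be any bound on $p_0-\min_jv_j$, such as those in Propositions \ref{two}--\ref{many}. For every trader $i$ and every $\gamma>0$,
\[
P_i\Big(p_t-E_i[X\mid\mathcal F^i_t]\ge\gamma\ \text{ for some }t\Big)\le\frac{\bar B}{\gamma}.
\]
\end{corollary}

\begin{proof}
The process $p_t-E_i[X\mid\mathcal F^i_t]$ is a nonnegative $P_i$-supermartingale, whose initial mean is $p_0-v_i\le\bar B$. Apply the maximal inequality for such processes.
\end{proof}

In particular, consider an episode of the kind described by Allen et al.\ (1993), in which everyone knows that the price exceeds the payoff by at least $\gamma$. For given $K$ and $\gamma$, the probability that such an episode ever occurs is $O(\eta\ln(1/\eta))$ according to every trader, regardless of the horizon.

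\section{Learning}

In this section, traders observe an infinite sequence of public signals from a finite set $Y$. Each $P_i$ is now a probability measure on $Y^\infty$ that assigns positive probability to every finite history $y^t$.

At a history $y^t$, consider all assets whose payoff lies in $[0,1]$ and depends on finitely many future signals. Each of them defines a market with public information, in which the priors are $P_i(\cdot\mid y^t)$. Let $\beta(y^t)$ be the supremum of the bubble over these assets. Define the \emph{merging event} $M$ as the set of paths along which every likelihood ratio $P_j(y^t)/P_i(y^t)$ converges to a positive, finite limit.

\begin{proposition}\label{learn}
Almost surely according to every trader,
\[
\lim_{t\to\infty}\beta(y^t)=
\begin{cases}
0&\text{on }M,\\
1&\text{outside }M.
\end{cases}
\]
\end{proposition}

The proof is in the Appendix. On $M$, the disagreement among conditional beliefs vanishes, and Proposition \ref{many} converts this into a bound that holds for all maturities at once. Outside $M$, switching from one trader's forecasts to another's at different dates produces many pastings that are nearly mutually singular. One of them must be concentrated on an event that every trader considers unlikely.

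If the true distribution of signals is absolutely continuous with respect to each prior, then $M$ has true probability one. Speculation then disappears uniformly over assets and discount factors.

Consistent learning is not enough for this conclusion. Suppose that two traders observe tosses of a coin, and that their priors over its bias have full support but are mutually singular. Both learn the true bias. Yet their beliefs over infinite sequences are mutually singular, and inequality (\ref{singular}) in the Appendix shows that $\beta(y^t)=1$ at \emph{every} history.

\section{Related Literature}

The resale-option theory of bubbles is due to Harrison and Kreps (1978), from whom we take the Bellman equation and the pasting representation. Scheinkman and Xiong (2003) compute the value of the option in a continuous-time model with overconfident traders. The closest precedents for our questions are Morris (1996) and Werner (2017, 2026). Morris characterizes when a bubble arises among traders who learn the parameter of a Bernoulli dividend process, evaluates it numerically, and shows that it fades with learning. Werner gives a general sufficient condition for a bubble, and studies its long-run behavior in light of the merging of beliefs. Slawski (2009) analyzes dividends that follow a hidden Markov process. These papers consider a given asset, whereas our bounds are uniform over assets and horizons.

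Allen et al.\ (1993) and Conlon (2004) construct finite-horizon bubbles under asymmetric information. Morris et al.\ (1995) relate such bubbles to the depth of knowledge in the information structure. Our bounds use only the distance between priors. Neeman (1996) studies the robustness of no-trade results to doubts about rationality, and Hellman (2013) bounds static disagreement when priors are almost common.

Our two-trader upper bound uses Burkholder's (1984) method of functions that are concave in each variable separately. The function $\Psi$, which is bilinear in a central square and has exponential tails, is modeled on the one behind his sharp exponential inequality for transforms of a bounded martingale (Burkholder (1991)). The constant $e^2/4$ in (\ref{dual}) also appears in that inequality. His setting has a single probability measure. In ours, each coordinate is a martingale under a different prior, and the nonnegativity of the balances allows us to combine the two.

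Finally, the convex hull of all pastings is the rectangular set of priors that Epstein and Schneider (2003) use to restore dynamic consistency under ambiguity. Our results bound how much this enlargement can change the value of a bounded payoff.

\section{Conclusion}

The no-speculation theorem is robust to small departures from the common prior, uniformly over horizons and information structures. Repeated resale amplifies disagreement by a logarithmic factor, which we determined exactly for two traders and asymptotically for any number of traders.

We close with two comments on the scope of the results.\bigskip

\noindent\textit{Dividends and infinite horizons}

\noindent Suppose the asset pays publicly observed dividends, and traders share a discount factor. Let $X$ be the discounted sum of dividends, normalized to lie in $[0,1]$. Let $p_t$ be the discounted price plus the discounted dividends paid so far. Condition (\ref{eq}) is unchanged. For an infinitely lived asset with public information and bounded dividends, the Harrison--Kreps price and the valuations are limits of their finite-horizon counterparts. Our upper bounds therefore apply to this asset for every discount factor below one. They do not cover unbounded payoffs, for which closeness in total variation does not even imply that valuations are close.\bigskip

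\noindent\textit{Three or more traders}

\noindent When $K\ge3$ and $K(1-\eta)^{K-1}>1$, we have not determined the exact value of $B_K(\eta)$. Propositions \ref{large} and \ref{many} show that private information does not affect the worst case when disagreement is large, nor its leading term when disagreement is small. We do not know whether it matters in between.

\section*{Appendix: Omitted Proofs}

\noindent{\large Lemma \ref{psi}}

\noindent We define $\Psi$ for $h_1\le h_2$, and extend it by symmetry. Divide this half of $D$ into four regions:
\[
\begin{array}{ll}
\text{I:} & \frac{\lambda-1}2\le h_1\le h_2\le\frac\lambda2,\\[.6ex]
\text{II:} & h_1\le\frac{\lambda-1}2\ \text{ and }\ z\ge\frac12,\\[.6ex]
\text{III:} & \frac\lambda2\le h_2\le\lambda-\frac12\ \text{ and }\ z\le\frac12,\\[.6ex]
\text{IV:} & h_2\ge\lambda-\frac12 .
\end{array}
\]
These regions are exhaustive. Indeed, a point outside I satisfies $h_1<\frac{\lambda-1}2$ or $h_2>\frac\lambda2$. When $z\ge\frac12$, the second inequality implies the first. When $z\le\frac12$, the first implies the second.

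Denote $w_i=\lambda-2h_i$ and $J=e^{4h_2-4\lambda+2}$. The following table defines $\Psi$ and lists its partial derivatives:
\[
\begin{array}{l|lll}
 & \Psi & \partial_1\Psi & \partial_2\Psi\\ \hline
\text{I} & (1+\theta)z-\theta w_1w_2 & -1-\theta+2\theta w_2 & -1-\theta+2\theta w_1\\
\text{II} & z+(1-z)e^{-4h_1} & -1+(4z-3)e^{-4h_1} & -1+e^{-4h_1}\\
\text{III} & z(1+J) & -1-J & -1+(4z-1)J\\
\text{IV} & z/(\lambda-h_2) & -1/(\lambda-h_2) & -h_1/(\lambda-h_2)^2
\end{array}
\]

We first verify that values and gradients match across the boundaries.
\begin{itemize}
\item Between I and II, $w_1=1$, $w_2=2z-1$ and $e^{-4h_1}=\theta$. Both formulas give the value $z+\theta(1-z)$ and the gradient $(-1+\theta(4z-3),\,-1+\theta)$.
\item Between I and III, $w_2=0$, $w_1=2z$ and $J=\theta$. Both give the value $(1+\theta)z$ and the gradient $(-1-\theta,\,-1+\theta(4z-1))$.
\item Between II and III, $z=\frac12$ and $J=e^{-4h_1}$. Both give the value $(1+J)/2$ and the gradient $(-1-J,\,-1+J)$.
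\item Between III and IV, $J=1$ and $h_1=\frac12-z$. Both give the value $2z$ and the gradient $(-2,\,4z-2)$.
\end{itemize}
Regions II and IV meet only at $(0,\lambda-\frac12)$, which also belongs to III. The diagonal of $D$ lies in I, where the formula is symmetric. Thus, $\Psi$ is continuously differentiable.

The only pure second derivatives that do not vanish identically are
\[
\begin{array}{ll}
\partial_{11}\Psi=(8-16z)e^{-4h_1} & \text{in II},\\
\partial_{22}\Psi=(16z-8)J & \text{in III},\\
\partial_{22}\Psi=-2h_1/(\lambda-h_2)^3 & \text{in IV}.
\end{array}
\]
Each is nonpositive in its region. Together with continuous differentiability, this proves $(i)$.

In region I, $w_1,w_2\in[0,1]$ and $z=(w_1+w_2)/2$. Hence,
\[
\Psi-z=\frac\theta2\big(w_1(1-w_2)+w_2(1-w_1)\big)\ge0 .
\]
In the other regions, $\Psi\ge z$ is evident. This proves $(ii)$. On the diagonal, the same formula gives $\Psi-z=\theta z(1-z)\le\theta/4$, which is $(iv)$. Finally, every point with $z=1$ lies in II, and every point with $h_1=0$ lies in II or IV. At these points, the table gives $\Psi=1$. This proves $(iii)$. $\blacksquare$\bigskip

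\noindent{\large Proposition \ref{many}}

\noindent\textit{Lower bounds.} Let $m=(1-\eta)/K$. The first public signal takes values $k=1,\dots,K$. Trader $i$ assigns probability $m+\eta$ to $k=i$, and probability $m$ to each other value. After signal $k$, attach the subtree of Lemma \ref{wait}, with trader $k$ as the dissenter and $\alpha=\eta$. Disagreement is $1-Km=\eta$. With $s=2m+\eta$, and up to arbitrarily small errors,
\[
p_0\ge\frac12+\frac\eta{2s},\qquad v_i=\frac{1-\eta}2-\frac u4\ln\frac s\eta .
\]
Since $u\le1$ and $\eta\le\frac12$, the ratio $s/\eta=1+2(1-\eta)/u$ lies in $[1/u,3/u]$. Hence, $B_K(\eta)\ge\frac u6+\frac u4\ln\frac1u$. This gives the lower bounds in both parts.\medskip

\noindent\textit{Step 1: Reduction to the tails of gains.} For $L>0$, define
\[
q_i(L)=P_i\big(\max_tG^i_t\ge L\big).
\]
We claim that for every $w\ge0$,
\begin{equation}\label{master}
p_0-\mu(X)\le\eta+u(L+w)+\frac32e^{-w/2}\sum_iq_i(L).
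\end{equation}
Fix a trader. Whenever we consider a single trader, we drop his index and use his prior and filtration. We first show that
\[
W_t=(1+p_t)e^{(G_t-p_t)/2}
\]
is a supermartingale. We can write $W_{t+1}=e^{(G_t-p_t)/2}f(p_{t+1}-p_t)$, where
\[
f(y)=(1+p_t+y)e^{-ky},\qquad k=\tfrac12(1-x_t)\in[0,\tfrac12].
\]
For $p_t+y\in[0,1]$, we have $f''(y)=ke^{-ky}\big(k(1+p_t+y)-2\big)\le0$. Moreover, $f'(0)=1-k(1+p_t)\ge0$. Bounding $f$ by its tangent at zero and using (\ref{eq}), we obtain $E[W_{t+1}\mid\mathcal F_t]\le W_t$.

Let $\sigma$ be the first date at which $G_t\ge L$, with $\sigma=\infty$ if there is none. On $\{\sigma\le T\}$, we have $G_\sigma\le L+1$. Since $(1+p)e^{-p/2}\in[1,2e^{-1/2}]$ for $p\in[0,1]$, on this event
\[
E[e^{G_T/2}\mid\mathcal F_\sigma]\le E[W_T\mid\mathcal F_\sigma]\le W_\sigma\le2e^{L/2}.
\]
Every real number $y$ satisfies $y^+\le(2/e)e^{y/2}$, and $(G_T-L-w)^+$ vanishes unless $\sigma\le T$. Therefore,
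\[
E(G_T-L-w)^+\le\frac4e\,e^{-w/2}q(L)\le\frac32e^{-w/2}q(L).
\]
Finally,
\[
(P_i-\mu)(G^i_T)\le\eta(L+w)+E_i(G^i_T-L-w)^+ .
\]
Substituting into (\ref{gains}) proves (\ref{master}).\medskip

\noindent\textit{Step 2: The upper bound in part $(i)$.} Let $Q^i_t=\sum_{s<t}(G^i_{s+1}-G^i_s)^2$. Let $\tau$ be the first date at which $Q^i_t\ge1$, with $\tau=T$ if there is none. The increments of $Q^i$ are at most one, so $Q^i_\tau\le2\min\{Q^i_T,1\}$. Applying Kolmogorov's inequality to the martingale $G^i_{t\wedge\tau}$,
\[
q_i(1)\le P_i(Q^i_T\ge1)+E_iQ^i_\tau\le3E_i\min\{Q^i_T,1\}\le3\big(\eta+\mu(Q^i_T)\big).
\]
Since $\sum_i(x^i_t)^2\le1$, we have $\sum_iQ^i_T\le\sum_t(p_{t+1}-p_t)^2$. In addition, (\ref{eq}) implies
\[
E_1(p_{t+1}-p_t)^2\le E_1\big[(1-p_{t+1})^2-(1-p_t)^2\big].
\]
Summing over $t$ and using $\mu\le P_1$, we obtain $\sum_i\mu(Q^i_T)\le1$. Hence, $\sum_iq_i(1)\le3(u+1)\le6$.

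Now take $L=1$ and $w=2\ln\frac1u+3$ in (\ref{master}). Since $\eta\le u/2$,
\[
p_0-\mu(X)\le u\Big(2\ln\frac1u+\frac92+9e^{-3/2}\Big)\le u\Big(2\ln\frac1u+7\Big).
\]

\noindent\textit{Step 3: A sharper tail estimate.} Fix $c\in(0,4)$. We claim that
\begin{equation}\label{tail}
q_i(L)\le\frac{2e^3}{1-c/4}\big(e^{-cL}+p_0-v_i\big).
\end{equation}
Let $k=c/2$. For $p\in[0,1]$, write $r=|p-\frac12|$ and define $\varphi(p)=(1-kr)e^{kr}$. This function is twice continuously differentiable, and
\[
1-\frac c4\le\varphi\le1,\qquad|\varphi'|=k^2re^{kr},\qquad\varphi''=-k^2(1+kr)e^{kr}.
\]
In particular, $\varphi''+2k|\varphi'|+k^2\varphi=0$.

Fix a trader, and let $V_t=\varphi(p_t)e^{c(G_t-p_t/2)}$. Then $V_{t+1}=e^{c(G_t-p_t/2)}f(p_{t+1}-p_t)$, where now
\[
f(y)=\varphi(p_t+y)e^{\gamma y},\qquad\gamma=c\big(x_t-\tfrac12\big)\in[-k,k].
\]
We have $f''=e^{\gamma y}(\varphi''+2\gamma\varphi'+\gamma^2\varphi)\le0$, and
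\[
|f'(0)|\le|\varphi'|+k\varphi=ke^{kr}\le2e .
\]
Bounding $f$ by its tangent at zero, we obtain
\[
E[V_{t+1}\mid\mathcal F_t]\le V_t+2e\,e^{cG_t}\big(p_t-E[p_{t+1}\mid\mathcal F_t]\big).
\]
The terms $p_t-E[p_{t+1}\mid\mathcal F_t]$ are nonnegative, and their expectations add up to $p_0-v$. Define $\sigma$ as in Step 1. Since $G_t<L$ for $t<\sigma$,
\[
EV_{\sigma\wedge T}\le1+2e\,e^{cL}(p_0-v).
\]
On the other hand, $V$ is positive, and $V_\sigma\ge(1-c/4)e^{cL-2}$ when $\sigma\le T$. This proves (\ref{tail}).\medskip

\noindent\textit{Step 4: The upper bound in part $(ii)$.} Fix $K$ and $c$, and let $\Lambda=\ln(1/\eta)$. The implied constants below depend only on $K$ and $c$. By Step 2, $p_0-v_i=O(\eta\Lambda)$. Taking $L=\Lambda/c$ in (\ref{tail}) gives $\sum_iq_i(L)=O(\eta\Lambda)$. For small $\eta$, we can take $w=2\ln\Lambda$ in (\ref{master}), and obtain
\[
p_0-\mu(X)\le K\eta\Big(\frac\Lambda c+2\ln\Lambda\Big)+O(\eta).
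\]
Divide by $\eta\Lambda$, let $\eta\downarrow0$, and then let $c\uparrow4$. $\blacksquare$\bigskip

\noindent{\large Proposition \ref{learn}}

\noindent Let $\nu=\frac1K\sum_iP_i$. It suffices to prove the claim $\nu$-almost surely. The ratio $\xi^i_t=P_i(y^t)/\nu(y^t)$ is a bounded $\nu$-martingale, which converges almost surely to $\xi^i=dP_i/d\nu$. Since $\sum_i\xi^i=K$, the event $M$ coincides almost surely with $\{\xi^i>0\text{ for all }i\}$.\medskip

\noindent\textit{Paths in $M$.} The density of $P_i(\cdot\mid y^t)$ with respect to $\nu(\cdot\mid y^t)$ is $\xi^i/\xi^i_t$. Hence, disagreement in any market that starts at $y^t$ is at most
\[
\eta_t=1-E_\nu\Big[\min_i\frac{\xi^i}{\xi^i_t}\ \Big|\ y^t\Big]
\le\sum_i\frac{\big(E_\nu[(\xi^i)^2\mid y^t]-(\xi^i_t)^2\big)^{1/2}}{\xi^i_t}.
\]
By martingale convergence, every numerator tends to zero almost surely. On $M$, the denominators have positive limits, so $\eta_t\to0$. (This is the merging theorem of Blackwell and Dubins (1962).) Proposition \ref{many} now gives $0\le\beta(y^t)\le B_K(\eta_t)\to0$.\medskip

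\noindent\textit{Paths outside $M$.} Fix traders $i$ and $j$. Let $R_s=P_j(y^s)/P_i(y^s)$, and let $S$ be the event that $R_s\to0$. We claim that at every history,
\begin{equation}\label{singular}
\beta(y^t)\ge P_i(S\mid y^t).
\end{equation}

Fix $\gamma\in(0,1)$ and an integer $N$. Since $R_s$ is always positive and tends to zero on $S$, we can successively choose dates $t=t_0<t_1<\dots<t_N$ such that the events $A_n=\{R_{t_n}\le\gamma R_{t_{n-1}}\}$ satisfy
\[
P_i(S\setminus A_n\mid y^t)\le\gamma/N .
\]
By the definition of $A_n$, every history $y'$ of length $t_{n-1}$ satisfies
\[
P_j(A_n\mid y')\le\gamma P_i(A_n\mid y')\le\gamma .
\]

The events $C_n=(A_1\cap\dots\cap A_{n-1})\setminus A_n$, for $n=1,\dots,N$, are disjoint. Therefore, there is some $n$ for which $\sum_kP_k(C_n\mid y^t)\le K/N$. Let $X$ be the indicator of this event, such that every valuation is at most $K/N$. Consider the pasting that follows trader $i$ until date $t_{n-1}$, and trader $j$ thereafter. It assigns to $C_n$ probability at least
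\[
(1-\gamma)\big(P_i(S\mid y^t)-\gamma\big).
\]
By Lemma \ref{pasting}, the price of $X$ is at least this large. Letting $\gamma\downarrow0$ and $N\to\infty$ proves (\ref{singular}).

Almost every path outside $M$ satisfies $\xi^i>0=\xi^j$ for some $i$ and $j$, and therefore belongs to the corresponding event $S$. On almost every such path,
\[
P_i(S\mid y^t)=\frac{E_\nu[\xi^i\mathbf 1_S\mid y^t]}{\xi^i_t}\to1 .
\]
Since $\beta\le1$, inequality (\ref{singular}) completes the proof. $\blacksquare$

\end{document}
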